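# Critical long-range percolation in high effective dimension: a proof by characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join each pair of points $x,y\in\mathbb Z^d$ independently with probability $1-e^{-\beta J(x,y)}$, where $J$ decays like $\|x-y\|^{-d-\alpha}$. Hutchcroft determined the first-order asymptotics of the critical cluster volume, and the superprocess scaling limit of the critical cluster, when $d>3\alpha$. He did the same in the rest of the high-dimensional regime, assuming a two-point bound. We give a short proof of both theorems under the same hypotheses. As the cut-off of the kernel grows, the Laplace functional of the cluster solves a Burgers-type equation up to an integrable error. One Grönwall estimate along a characteristic of this equation gives the scaling limit, the volume tail and all the volume moments.

## 1 Introduction

### 1.1 Mean-field behaviour in long-range percolation

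Above the upper critical dimension, a large critical percolation cluster should resemble a critical branching random walk. Its volume should have a tail of order $n^{-1/2}$, and its counting measure should rescale to the occupation measure of a superprocess. For finite-range models the exponent follows from the triangle condition and the lace expansion [2, 4, 12], and the scaling limit was obtained recently [6, 7, 8]. The lace expansion also applies to long-range models [9, 10, 13], but it needs a small parameter.

Hutchcroft [14] dispensed with the small parameter when $d>3\alpha$, by cutting off the kernel at a scale $r$ and letting $r$ grow. His proof computes all volume moments by induction, and then all mixed spatial moments by further inductions. It identifies the resulting recurrences with those of a superprocess, and then removes the cut-off. The errors at each stage are estimated separately under the different hypotheses.

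We reprove the two main theorems of [14]. We keep the cut-off, but replace the hierarchy of moments by the Laplace functional. Beforehand we need only the first two volume moments, the covariance of the two-point function, and an upper bound on its fourth spatial moment. No result of [14] is used.

**Asymptotic notation.** The relation $f\preceq g$ means $f\le Cg$ for a constant $C$ depending only on the model, and $f\sim g$ means $f/g\to1$. Estimates in $r$ are meant for large $r$. We put $\langle x\rangle=2+\|x\|$. For a function $f$ on $\mathbb Z^d$ we put $f(A)=\sum_{x\in A}f(x)$ and $\bar f=f(\mathbb Z^d)$.

### 1.2 The model and the cut-off flow

Fix $\alpha>0$ and a norm $\|\cdot\|$ on $\mathbb R^d$ whose unit ball $B$ has volume one. Let $B_r=rB\cap\mathbb Z^d$. Let $J(r)=\int_r^\infty|J'(s)|\,ds$ be decreasing and differentiable, with
$$|J'(r)|\sim r^{-d-\alpha-1}.$$
This includes all kernels considered in [14]. Under $\mathbb P_\beta$, each edge $\{x,y\}$ is open independently with probability $1-e^{-\beta J(\|x-y\|)}$. We write $K_x$ for the cluster of $x$, $K=K_0$, and $\beta_c$ for the critical point.

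The measure $\mathbb P_{\beta,r}$ is defined in the same way from the cut-off kernel $(J(\|x-y\|)-J(r))_+$. We abbreviate $\mathbb P_r=\mathbb P_{\beta_c,r}$ and $\mathbb P_\infty=\mathbb P_{\beta_c}$, and set
$$T_r(x)=\mathbb P_r(0\leftrightarrow x),\qquad \chi_r=\bar T_r=\mathbb E_r|K|.$$
We couple the measures $\mathbb P_r$ by letting the edge $\{a,b\}$ open at rate $q_r(a-b)$ as $r$ increases. This rate and its tail integral are
$$q_r(x)=\beta_c|J'(r)|\mathbf 1(\|x\|\le r),\qquad Q_r(x)=\int_r^\infty q_s(x)\,ds=\beta_cJ(\|x\|\vee r).$$
Thus $\bar q_r\sim\beta_cr^{-\alpha-1}$ and $\bar Q_r\sim(\beta_c/\alpha)r^{-\alpha}$.

Our main object is the Laplace functional
$$u_r[g](x)=\mathbb E_r\big[1-e^{-g(K_x)}\big],\qquad g:\mathbb Z^d\to[0,\infty].$$
If the two clusters joined by a new edge were independent, then $u=u_r[g]$ would solve
$$\partial_ru(x)=\sum_a\frac{\partial u(x)}{\partial g(a)}\,(q_r*u)(a).$$
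For this equation, if $u_s[h+Q_s*v]=v$ at one value of $s$, then the same holds at every $s$.

We take $v$ to be the rescaled Laplace functional of the expected limit. We check the identity approximately at a scale where a second-order Taylor expansion is accurate, and then propagate it to $s=\infty$.

### 1.3 Statement of results

We say that **(HD)** holds in each of the following cases.

1. $d>3\alpha$.
2. $d>6$ and $T_\infty(x)\preceq\langle x\rangle^{2-d}$.
3. $d=6$, $\alpha=2$ and $T_\infty(x)\preceq\langle x\rangle^{-4}(\log\langle x\rangle)^{-1}$.

The following are Theorems I.1.6 and I.1.9 of [14].

**Theorem 1.1 (Cluster volumes).** *Assume (HD). There is $A\in(0,\infty)$ such that, for every integer $p\ge1$,*
$$\mathbb E_{\beta_c,r}|K|^p\sim(2p-3)!!\,A^{p-1}\frac{\alpha}{\beta_c}r^{(2p-1)\alpha}\quad(r\to\infty),$$
*and*
$$\mathbb P_{\beta_c}(|K|\ge n)\sim\frac{\alpha}{\beta_c}\sqrt{\frac{2}{\pi A n}}\quad(n\to\infty).$$

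**Theorem 1.2 (Superprocess limits).** *Assume (HD). There are functions $\zeta(R)$ and $\eta(R)$ such that the measure $\mu_R=\zeta(R)^{-1}\sum_{x\in K}\delta_{x/R}$ satisfies*
$$\frac1{\eta(R)}\mathbb P_{\beta_c}\big(|K|\ge\lambda\zeta(R),\ \mu_R\in\cdot\,\big)\longrightarrow\mathbb N\big(\mu(\mathbb R^d)\ge\lambda,\ \mu\in\cdot\,\big)$$
*weakly as $R\to\infty$, for every $\lambda>0$. Here $\mathbb N$ is the canonical measure of an integrated superprocess. Its spatial motion is as follows, and $\zeta,\eta$ are asymptotic to positive multiples of the listed functions.*

| | *Spatial motion* | $\zeta(R)$ | $\eta(R)$ |
|---|---|---|---|
| $\alpha<2$ | *symmetric stable, Lévy density* $\frac{\alpha}{d+\alpha}\Vert y\Vert^{-d-\alpha}$ | $R^{2\alpha}$ | $R^{-\alpha}$ |
| $\alpha=2$ | *Brownian, covariance* $\Sigma$ | $R^4(\log R)^{-2}$ | $R^{-2}\log R$ |
| $\alpha>2$ | *Brownian, covariance* $\Sigma$ | $R^4$ | $R^{-2}$ |

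*The matrix $\Sigma$ is positive definite and has trace one.*

The paper [14] also contains separate results on the line $d=3\alpha$, conditional on a hydrodynamic condition verified in [15]. We do not treat those.

### 1.4 Relation to other approaches

The cut-off flow is due to Hutchcroft [14]. So are the bootstrap in Section 3.1 and the equation for the second spatial moment in Section 4.1, both of which we reprove in shorter form.

The two-sided bound (3.3) is a version of the inequalities of Aizenman and Newman [2]. Bounds of this kind also drive the black-box method of [11]. The lower bound $\mathbb E|K|^2\succeq(\mathbb E|K|)^3$ under the triangle condition goes back to Nguyen [20], and we give a direct proof of the version we need.

Burgers-type equations are familiar from the Aizenman–Barsky inequalities for the magnetization [1], from multiplicative coalescence [3], and from the tree-level part of Polchinski's equation [21]. Laplace functionals are also the classical route from branching particle systems to superprocesses [18]. The contribution here is to run this argument on percolation itself, with a spatially varying field.

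Section 2 collects background. Section 3 treats the first two volume moments, and Section 4 proves the theorems. We assume (HD) from now on.

## 2 Background

### 2.1 Correlation inequalities

We have $0<\beta_c<\infty$ [19], and $\mathbb E_\beta|K|<\infty$ exactly when $\beta<\beta_c$ [1, 2]. For finite $r$, the cut-off kernel is at most $(1-\delta)J$ for some $\delta>0$. Hence $\chi_r<\infty$, and $\chi_r\uparrow\infty$ as $r\to\infty$.

The BK inequality [5] bounds the probability that two increasing events occur disjointly by the product of their probabilities. We also use the tree-graph inequalities [2]:
$$\mathbb P_r(a,w\in K_x)\le\sum_zT_r(z-x)T_r(a-z)T_r(w-z),\qquad \mathbb E_r|K|^p\le(2p-3)!!\,\chi_r^{2p-1}.\tag{2.1}$$

For a finite set $S$, let $K_b^S$ be the cluster of $b$ after the vertices of $S$ are deleted. It is empty if $b\in S$. If we reveal one or two clusters and their union is $S$, then $K_b\setminus S$ has the conditional law of $K_b^S$.

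**Lemma 2.1 (Deleting a set).** *With $u=u_r[g]$,*
$$0\le u(b)-\mathbb E_r\big[1-e^{-g(K_b^S)}\big]\le\sum_{w\in S}T_r(w-b)\,u(w).\tag{2.2}$$
*In particular,*
$$0\le T_r(y-b)-\mathbb P_r(y\in K_b^S)\le\sum_{w\in S}T_r(w-b)T_r(y-w).\tag{2.3}$$

*Proof.* Put each vertex $y$ in a set $\mathcal G$ independently with probability $1-e^{-g(y)}$. The difference in (2.2) is the probability that $K_b$ meets $\mathcal G$ and $K_b^S$ does not. On this event, a simple open path from $b$ to $\mathcal G$ visits some $w\in S$. Then $\{b\leftrightarrow w\}$ and $\{w\leftrightarrow\mathcal G\}$ occur disjointly, and BK gives (2.2). For (2.3), take $g$ infinite at $y$ and zero elsewhere. ∎

### 2.2 The canonical measure

Let $P_t$ and $\mathcal L$ be the semigroup and generator of the spatial motion. Write $\mu[f]=\int f\,d\mu$ and $|\mu|=\mu(\mathbb R^d)$. As in [14], $\mathbb N$ is Le Gall's excursion measure for the branching mechanism $2u^2$, and $\mu$ is the total occupation measure.

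We use two standard facts; see [16] and [18, Chapters II–IV]. First,
$$\mathbb N(|\mu|\in dm)=(8\pi)^{-1/2}m^{-3/2}\,dm,\qquad\text{so that}\qquad\mathbb N[1-e^{-\delta|\mu|}]=\sqrt{\delta/2}.\tag{2.4}$$
Second, let $\phi\ge0$ be bounded and continuous, and let $\mu_t$ be the occupation measure up to time $t$. Then $v_t(x)=\mathbb N[1-e^{-\mu_t[\phi(x+\cdot)]}]$ solves
$$v_t=\int_0^tP_{t-s}(\phi-2v_s^2)\,ds.\tag{2.5}$$

Let $C_b^4$ be the space of bounded functions with bounded continuous derivatives up to order four. Call $\phi$ **admissible** if $\phi\in C_b^4$ and $\inf\phi>0$.

**Lemma 2.2.** *If $\phi$ is admissible, then $v(x)=\mathbb N[1-e^{-\mu[\phi(x+\cdot)]}]$ belongs to $C_b^4$ and*
$$\mathcal Lv-2v^2+\phi=0.\tag{2.6}$$

*Proof.* By (2.4), $v$ is bounded and $\mathbb N[|\mu|^ke^{-|\mu|\inf\phi}]<\infty$ for all $k\ge1$. We may therefore differentiate four times under the integral, which gives $v\in C_b^4$.

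Equation (2.5) gives $v_{t+\tau}=P_\tau v_t+\int_0^\tau P_{\tau-s}(\phi-2v_{t+s}^2)\,ds$. Since $v_t\uparrow v$, it follows that $v=P_\tau v+\int_0^\tau P_s(\phi-2v^2)\,ds$. Differentiate at $\tau=0$. ∎

## 3 The first two volume moments

We drop the subscript $r$ when it is fixed. For finite $r$, edges have bounded length and $|K|$ has all moments. So Russo's formula applies to any $F$ growing polynomially in the size and diameter of the cluster:
$$\frac{d}{dr}\mathbb E_rF(K_x)=\sum_{a,b}q(a-b)\,\mathbb E_r\big[\mathbf 1(a\in K_x)\big(F(K_x\cup K_b)-F(K_x)\big)\big].\tag{3.1}$$
If $F$ also depends on $r$, one adds $\mathbb E_r\partial_rF$. All functions of $r$ that we differentiate are locally Lipschitz for large $r$, and statements about derivatives hold almost everywhere.

All our error terms are controlled by
$$H_r(x)=T_r(x)\,(T_r*q_r*T_r)(x),\qquad\mathcal E_r=\chi_r\bar H_r.$$
Let $\nabla=T_\infty^{*3}$, and let $\Delta(r)$ be the supremum of the averages of $\nabla$ over translates of $B_r$. Since $\bar H=(T^{*3}*q)(0)$,
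$$\bar H_r\le\bar q_r\min\{\Delta(r),\ \chi_r^3/|B_r|\}.\tag{3.2}$$

**Lemma 3.1 (Flow inequalities).** *We have*
$$T*(q-H)*T\le\partial_rT\le T*q*T,\tag{3.3}$$
$$\partial_r\mathbb E_r|K|^2\le3\bar q\,\chi\,\mathbb E_r|K|^2,\tag{3.4}$$
*and, for fixed bounded $g\ge0$ and $u=u_r[g]$,*
$$0\le\mathbb E_r\big[e^{-g(K_x)}(q*u)(K_x)\big]-\partial_ru(x)\le\mathcal E_r\|u\|_\infty.\tag{3.5}$$

*Proof.* The tree-graph inequality gives
$$\sum_{a,b}q(a-b)\,\mathbb P_r(a,w\in K_x)\,T(w-b)\le(T*H)(w-x).\tag{3.6}$$
We apply (3.1) to three functions $F$, each time conditioning on $K_x$.

For $F(S)=\mathbf 1(y\in S)$ and $x=0$, the increment is $\mathbf 1(y\in K_b\setminus K)$. Replacing its conditional mean by $T(y-b)$ gives $(T*q*T)(y)$. By (2.3) and (3.6), this overestimates the derivative by an amount between $0$ and $(T*H*T)(y)$. This proves (3.3).

For $F(S)=|S|^2$, the increment is $2|K||K_b\setminus K|+|K_b\setminus K|^2$. Its conditional mean is at most $2|K|\chi+\mathbb E_r|K|^2$. This proves (3.4).

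For $F(S)=1-e^{-g(S)}$, the increment is $e^{-g(K_x)}(1-e^{-g(K_b\setminus K_x)})$. Replacing the conditional mean of the second factor by $u(b)$ gives the expectation in (3.5). By (2.2) and (3.6), the overestimate lies between $0$ and $(T*H*u)(x)\le\chi\bar H\|u\|_\infty$. ∎

Summing (3.3) over space gives
$$\bar q-\bar H\le-(1/\chi)'\le\bar q,\qquad\text{equivalently}\qquad\bar q\chi-\mathcal E\le\chi'/\chi\le\bar q\chi.\tag{3.7}$$
The same proof works for $\beta<\beta_c$, with $q$ replaced by $(\beta/\beta_c)q$.

### 3.1 First moment

**Proposition 3.2.** *We have $\Delta(r)\preceq(\log r)^{-2}$ and $\chi_r\bar Q_r\to1$. Moreover, $\mathcal E_r$ is integrable at infinity.*

*Proof.* We first bound $\Delta$.

*Case 1.* Let $\beta\in[\beta_c/2,\beta_c)$ and write $\chi_{\beta,r}=\mathbb E_{\beta,r}|K|$. Since $d>3\alpha$, there is $r_0$, independent of $\beta$, such that $(5/\bar Q_s)^3\le|B_s|/2$ for all $s\ge r_0$. We claim that $\chi_{\beta,s}\bar Q_s\le5$ for all $s\ge r_0$.

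This product tends to zero as $s\to\infty$, because $\mathbb E_\beta|K|<\infty$. If the claim fails, there is therefore a last $r\ge r_0$ at which the product equals $5$. For $s\ge r$, (3.2) and (3.7) give $-\partial_s(1/\chi_{\beta,s})\ge\bar q_s/4$. Integrating over $[r,\infty)$ gives $\chi_{\beta,r}\bar Q_r\le4$, a contradiction. Letting $\beta\uparrow\beta_c$ shows that $\chi_r\preceq r^\alpha$.

The upper bound in (3.3) now gives
$$\partial_rT_r^{*3}\le3\,T_r^{*4}*q_r\le3\chi_r^4\|q_r\|_\infty\preceq r^{3\alpha-d-1}.$$
Hence $\nabla\le T_r^{*3}+Cr^{3\alpha-d}$, and so $\Delta(r)\le\chi_r^3/|B_r|+Cr^{3\alpha-d}\preceq r^{3\alpha-d}$.

*Cases 2 and 3.* Split each convolution at $x$ into the points within $\|x\|/2$ of $0$, those within $\|x\|/2$ of $x$, and the rest. In Case 2 this gives $T_\infty^{*2}(x)\preceq\langle x\rangle^{4-d}$ and $\nabla(x)\preceq\langle x\rangle^{6-d}$. In Case 3 it gives
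$$T_\infty^{*2}(x)\preceq\langle x\rangle^{-2}(\log\langle x\rangle)^{-2},\qquad\nabla(x)\preceq(\log\langle x\rangle)^{-2}.\tag{3.8}$$
The average of each bound over any translate of $B_r$ is at most a constant times its value at radius $r$. This proves the estimate on $\Delta$.

In every case, (3.2) and (3.7) now give $-(1/\chi_r)'\sim\bar q_r$. Since $\chi_r\to\infty$, integration gives $1/\chi_r\sim\bar Q_r$. Finally, $\mathcal E_r\le\chi_r\bar q_r\Delta(r)\preceq r^{-1}(\log r)^{-2}$. ∎

### 3.2 Second moment

**Proposition 3.3.** *The ratio $V_r=\mathbb E_r|K|^2/\chi_r^3$ converges to some $V\in(0,\infty)$.*

*Proof.* By (3.4) and (3.7), $(\log V_r)'\le3\mathcal E_r$. The right side is integrable, so $V_r$ converges in $[0,\infty)$. It remains to bound $V_r$ below.

Averaging over $a,b\in B_L$ for a large fixed $L$, we find $a,b$ with $\nabla(a)+\nabla(b)+\nabla(a-b)\le1/2$. The points $0,a,b$ are distinct, since $\nabla(0)\ge1$. Summing (2.3) and (2.1) gives, for all $x$ and $z$,
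$$\chi\Big(1-\sum_{w\in S}T(w-z)\Big)\le\mathbb E_r|K_z^S|\le\chi,\qquad\mathbb E_r\Big[|K_x|\sum_{w\in K_x}T(w-z)\Big]\le\chi\nabla(z-x).$$

Let $Z=|K_0||K_a|\mathbf 1(K_0\ne K_a)$. Conditioning on $K_0$ gives
$$\mathbb E_rZ\ge\chi^2(1-\nabla(a)),\qquad\mathbb E_r\Big[Z\sum_{w\in K_0}T(w-b)\Big]\le\chi^2\nabla(b).$$
Conditioning on $K_a$ bounds the corresponding sum over $w\in K_a$ by $\chi^2\nabla(a-b)$. Let $E$ be the event that $K_0,K_a,K_b$ are distinct. Conditioning on both $K_0$ and $K_a$ then gives
$$\mathbb E_r\big[|K_0||K_a||K_b|\mathbf 1_E\big]\ge\chi\,\mathbb E_r\Big[Z\Big(1-\sum_{w\in K_0\cup K_a}T(w-b)\Big)\Big]\ge\frac{\chi^3}2.$$

Let $M(w;x,y,z)$ be the event that $x,y,z$ are connected and every open path between two of them visits $w$. Given $x,y,z$, this holds for at most one $w$, namely their median in any open tree joining them.

Suppose that $E$ holds and that $x\in K_0$, $y\in K_a$, $z\in K_b$. Opening the edges $\{0,a\}$ and $\{0,b\}$ produces $M(0;x,y,z)$. This multiplies probabilities by at least some $c>0$ that is independent of large $r$. By translation invariance,
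$$\frac c2\chi^3\le\sum_{x,y,z}\mathbb P_r(M(0;x,y,z))=\sum_{w,y,z}\mathbb P_r(M(w;0,y,z))\le\mathbb E_r|K|^2.\qquad∎$$

## 4 Superprocess limits

### 4.1 The radius of gyration

Let $X_r$ have law $T_r/\chi_r$. Put $\ell(r)=\log r$ if $\alpha=2$, and $\ell(r)=1$ otherwise. Put $\sigma_r^2=r^{\max\{\alpha,2\}}\ell(r)$.

**Proposition 4.1.** *We have $\mathbb E\|X_r\|^4\preceq\sigma_r^4$. If $\alpha\ge2$, there are $c_0>0$ and a positive definite matrix $\Sigma$ of trace one such that*
$$\frac{\operatorname{Cov}(X_r)}{\chi_r\ell(r)}\to c_0\Sigma.$$

*Proof.* Fix a unit vector $\theta$ and write $[f]_k=\sum_x(\theta\cdot x)^kf(x)$. Then $[q_r]_k\preceq\bar q_rr^k$ for even $k$, and
$$[q_r]_2\sim\beta_cr^{1-\alpha}\int_B(\theta\cdot y)^2\,dy.$$
For even $f$ we have $[T*f*T]_2=2\chi\bar f\,[T]_2+\chi^2[f]_2$. Set $D_r=[T_r]_2/\chi_r^2$. Then (3.3) and (3.7) give
$$[q]_2-[H]_2-2\mathcal ED\le D'\le[q]_2+2\mathcal ED.\tag{4.1}$$
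Since $\mathcal E$ is integrable, the upper bound gives $D_r\preceq\sigma_r^2/\chi_r$.

In the same way,
$$\partial_r[T]_4\le2\chi\bar q[T]_4+6\bar q[T]_2^2+12\chi[T]_2[q]_2+\chi^2[q]_4,$$
and therefore
$$\big([T]_4/\chi^2\big)'\le2\mathcal E\,[T]_4/\chi^2+C\bar q_r\sigma_r^4.$$
Grönwall's inequality gives $[T_r]_4/\chi_r^2\preceq r^{-\alpha}\sigma_r^4$, which is the first claim.

Now let $\alpha\ge2$. By polarization, it suffices to show that $D_r/\ell(r)$ has a finite positive limit for each $\theta$.

*Cases 1 and 3.* We have $[H]_2\le D\chi^2\|T^{*2}*q\|_\infty$. The coefficient $\chi^2\|T^{*2}*q\|_\infty$ is at most $\chi^4\|q\|_\infty\preceq r^{3\alpha-d-1}$ in Case 1. By (3.8), it is $O(r^{-1}(\log r)^{-2})$ in Case 3. So (4.1) has the form $D'=[q]_2+k_rD$ with $k$ integrable. Its solution is
$$D_r=e^{I(r)}\Big(D_{r_0}+\int_{r_0}^re^{-I(s)}[q_s]_2\,ds\Big),\qquad I(r)=\int_{r_0}^rk_s\,ds.$$
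This has a finite positive limit if $\alpha>2$. If $\alpha=2$, it is asymptotic to $\beta_c\log r\int_B(\theta\cdot y)^2dy$.

*Case 2.* We may assume $\alpha>2$, since otherwise Case 1 holds. Then $D$ is bounded, so (4.1) bounds $D'$ above by an integrable function. Hence $D_r=\mathbb E(\theta\cdot X_r)^2/\chi_r$ converges.

The variables $X_r/\sqrt{\chi_r}$ are tight. By the assumed two-point bound, any subsequential limit has a density bounded by $C\|y\|^{2-d}$. Such a law does not charge a hyperplane, so $\lim D_r>0$ by Fatou's lemma. ∎

### 4.2 The Laplace functional along a characteristic

Define
$$\Lambda=\Lambda(R)=\begin{cases}(\alpha/\beta_c)R^\alpha&\alpha<2,\\ R^2/(c_0\ell(R))&\alpha\ge2,\end{cases}\qquad\eta=\frac4{V\Lambda},\qquad\zeta=\frac{V\Lambda^2}4.$$
These have the asymptotics stated in Theorem 1.2, and $\eta\zeta=\Lambda$. For large $R$, define $\rho=\rho(R)$ by $\bar Q_\rho=1/\Lambda$.

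Fix an admissible $\phi$, and let $v$ be as in Lemma 2.2. For $x\in\mathbb Z^d$ and $s\le\infty$, with $Q_\infty=0$, put
$$v_R(x)=\eta\,v(x/R),\qquad g_s(x)=\zeta^{-1}\phi(x/R)+(Q_s*v_R)(x),$$
and let
$$W_s=\eta^{-1}\big\|u_s[g_s]-v_R\big\|_\infty.$$

**Proposition 4.2.** *As $R\to\infty$, we have $\sup_{\rho\le s\le\infty}W_s\to0$.*

For $\varepsilon\in(0,1)$, define $r=r(R,\varepsilon)<\rho$ by $\bar Q_r=1/(\varepsilon\Lambda)$. Proposition 3.2 gives $\chi_r\sim\varepsilon\Lambda$ and $\chi_\rho\sim\Lambda$ as $R\to\infty$.

Constants in this subsection may depend on $\phi$, but not on $R$ or $\varepsilon$. We write $O_*(\varepsilon^a)$ for a quantity satisfying
$$\limsup_{R\to\infty}\ \sup_x|\cdot|\le C\varepsilon^a.$$
Let $\gamma=\min\{3/2,2/\alpha\}$ if $\alpha<2$, and $\gamma=3/2$ otherwise. In both cases $\gamma>1$.

**Lemma 4.3 (The starting scale).** $W_r=O_*(\varepsilon^\gamma)$.

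*Proof of Proposition 4.2 given Lemma 4.3.* We have $\partial_sg_s=-q_s*v_R$. So (3.5) and the chain rule give
$$\Big|\frac d{ds}u_s[g_s](x)-\mathbb E_s\Big[e^{-g_s(K_x)}\big(q_s*(u_s[g_s]-v_R)\big)(K_x)\Big]\Big|\le\mathcal E_s\|u_s[g_s]\|_\infty.$$
Let $\delta=\inf\phi$ and $m_s=\mathbb E_s[|K|e^{-\delta|K|/\zeta}]$. Since $g_s\ge\delta/\zeta$, the continuous function $W$ satisfies
$$W_t\le W_r+\int_r^t\big(\bar q_sm_sW_s+\mathcal E_s(\|v\|_\infty+W_s)\big)\,ds.\tag{4.2}$$

Suppose that $W\le1$ on $[r,t]$. We bound $m_s$ in two ways. Trivially $m_s\le\chi_s$. Also, since $ze^{-z}\le1-e^{-z}$,
$$m_s\le\frac\zeta\delta\,u_s[g_s](0)\le\frac{\zeta\eta}\delta(\|v\|_\infty+1)=C\Lambda.$$
Use the first bound for $s\le\rho$ and the second for $s\ge\rho$. By (3.7), for large $R$,
$$\int_r^t\bar q_sm_s\,ds\le\log\frac{\chi_\rho}{\chi_r}+\int_r^\infty\mathcal E_s\,ds+C\Lambda\bar Q_\rho\le\log\frac1\varepsilon+C'.$$
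Grönwall's inequality applied to (4.2) gives
$$W_t\le\frac{C''}\varepsilon\Big(W_r+\int_r^\infty\mathcal E_s\,ds\Big).\tag{4.3}$$

The right side does not depend on $t$. It is $O_*(\varepsilon^{\gamma-1})$ by Lemma 4.3 and the integrability of $\mathcal E$. For small $\varepsilon$ and large $R$ it is less than $1/2$, so by continuity $W$ never reaches $1$. Hence (4.3) holds for all finite $t\ge r$.

It also holds for $t=\infty$. Indeed, in the monotone coupling the cut-off clusters increase to the full cluster, while $g_t\to g_\infty$ uniformly and $g_t\ge\delta/\zeta$. So $u_t[g_t](x)\to u_\infty[g_\infty](x)$ by bounded convergence, whether or not the full cluster is finite. Let $R\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Lemma 4.3.* Write $X=X_r$, and let $Y$ be independent of $X$ with law $Q_r/\bar Q_r$. We first show that every $f\in C_b^4$ satisfies
$$\mathbb Ef\big(x+(X+Y)/R\big)=f(x)+\varepsilon\mathcal Lf(x)+O_*(\varepsilon^\gamma),\tag{4.4}$$
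$$\mathbb Ef(x+X/R)=f(x)+O_*(\varepsilon),\qquad\mathbb Ef(x+Y/R)=f(x)+O_*(\varepsilon).\tag{4.5}$$
Both $X$ and $Y$ are symmetric. By the asymptotics of $J$, the variable $Y/r$ converges in law to the probability density $\frac{\alpha}{d+\alpha}(\|y\|\vee1)^{-d-\alpha}$.

If $\alpha\ge2$, then $r=o(R)$ and $\ell(r)\sim\ell(R)$. So $Y/R\to0$ in probability, and $\mathbb Ef(x+Y/R)\to f(x)$ uniformly in $x$. Proposition 4.1 gives $\operatorname{Cov}(X/R)\to\varepsilon\Sigma$ and $\mathbb E\|X/R\|^4=O_*(\varepsilon^2)$. By Taylor's theorem,
$$\mathbb Ef(x+X/R)=f(x)+\varepsilon\mathcal Lf(x)+O_*(\varepsilon^2).$$

If $\alpha<2$, then $r\sim\varepsilon^{1/\alpha}R$. Proposition 4.1 and Taylor's theorem give $\mathbb Ef(x+X/R)=f(x)+O_*(\varepsilon^{2/\alpha})$. The translates of $f$ are uniformly bounded and uniformly Lipschitz, so uniformly in $x$,
$$\mathbb Ef(x+Y/R)-f(x)\to\frac{\varepsilon\alpha}{d+\alpha}\int\frac{f(x+y)+f(x-y)-2f(x)}{2\,(\|y\|\vee\varepsilon^{1/\alpha})^{d+\alpha}}\,dy.$$
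Removing the truncation turns this limit into $\varepsilon\mathcal Lf(x)$, at a cost of $O(\varepsilon\cdot\varepsilon^{(2-\alpha)/\alpha})=O(\varepsilon^{2/\alpha})$.

In both regimes, then, one of the two averages is $f+O_*(\varepsilon^\gamma)$ and the other is $f+\varepsilon\mathcal Lf+O_*(\varepsilon^\gamma)$. This gives (4.5). The two averages commute and are contractions in the supremum norm, which gives (4.4). In both regimes we also have $\sigma_r/R=O_*(\varepsilon^{1/2})$.

Since $1/\zeta=\varepsilon\eta\bar Q_r$, we can write
$$g_r=\eta\bar Q_rG,\qquad G(x)=\varepsilon\phi(x/R)+\mathbb Ev\big((x+Y)/R\big).$$
The function $G$ is bounded and has Lipschitz constant $O(1/R)$. By (4.5), $G(x)=v(x/R)+O_*(\varepsilon)$.

We apply the bound $|1-e^{-z}-z+z^2/2|\le z^3/6$ to $z=g_r(K_x)$ and treat the three terms in turn. We use $\chi_r\bar Q_r\to1$ and $\eta\chi_r\to4\varepsilon/V$.

*Linear term.* By (4.4) and (4.5),
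$$\eta^{-1}\mathbb E_rg_r(K_x)=\chi_r\bar Q_r\,\mathbb EG(x+X)=(v+\varepsilon\mathcal Lv+\varepsilon\phi)(x/R)+O_*(\varepsilon^\gamma).$$

*Quadratic term.* By the Lipschitz bound, Cauchy–Schwarz and (2.1),
$$\big|\mathbb E_rG(K_x)^2-G(x)^2\mathbb E_r|K|^2\big|\le\frac CR\,\mathbb E_r\Big[|K|\sum_{y\in K}\|y\|\Big]\le\frac CR\big(\mathbb E_r|K|^3\big)^{1/2}\big(\chi_r\mathbb E\|X\|^2\big)^{1/2}\le C'\chi_r^3\frac{\sigma_r}R.$$
Since $\eta\bar Q_r^2\chi_r^3\to4\varepsilon/V$, Proposition 3.3 gives
$$\tfrac12\eta^{-1}\mathbb E_rg_r(K_x)^2=2\varepsilon\,v(x/R)^2+O_*(\varepsilon^{3/2}).$$

*Cubic term.* By (2.1),
$$\eta^{-1}\mathbb E_rg_r(K_x)^3\le C\eta^2\bar Q_r^3\chi_r^5=O_*(\varepsilon^2).$$

Adding these estimates gives
$$\eta^{-1}\big(u_r[g_r]-v_R\big)(x)=\varepsilon\big(\mathcal Lv+\phi-2v^2\big)(x/R)+O_*(\varepsilon^\gamma).$$
The first term on the right vanishes by (2.6). ∎

### 4.3 Proofs of the main theorems

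*Proof of Theorem 1.2.* Set
$$\Psi_R(f)=\eta^{-1}\mathbb E_{\beta_c}[1-e^{-\mu_R[f]}],\qquad\Psi(f)=\mathbb N[1-e^{-\mu[f]}].$$
Proposition 4.2 at $s=\infty$ and $x=0$ says that $\Psi_R(\phi)\to\Psi(\phi)$ for every admissible $\phi$. In particular $\Psi_R(\delta)\to\sqrt{\delta/2}$ for constants $\delta>0$. Since $\mathbb P_{\beta_c}(|K|=\infty)\le\eta\Psi_R(1)\to0$, the cluster is almost surely finite.

For nonnegative $f$ and $\phi$ we have
$$|\Psi_R(f)-\Psi_R(\phi)|\le\Psi_R(\|f-\phi\|_\infty),$$
and the same holds for $\Psi$. Every bounded, uniformly continuous $f\ge0$ is a uniform limit of admissible functions. Hence $\Psi_R(f)\to\Psi(f)$ for all such $f$.

Consider the finite measures
$$\nu_R(d\mu)=\eta^{-1}(1-e^{-|\mu|})\,\mathbb P_{\beta_c}(\mu_R\in d\mu),\qquad\nu(d\mu)=(1-e^{-|\mu|})\,\mathbb N(d\mu).$$
Their Laplace functionals satisfy
$$\int e^{-\mu[f]}\,d\nu_R=\Psi_R(f+1)-\Psi_R(f)\longrightarrow\Psi(f+1)-\Psi(f)=\int e^{-\mu[f]}\,d\nu.$$
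This applies to $f=0$, and to every continuous $f\ge0$ on the one-point compactification of $\mathbb R^d$.

For random finite measures on a compact metric space, convergence of these functionals implies convergence in distribution [17, Theorem 4.11]. After normalizing, it follows that $\nu_R\to\nu$ weakly. Under $\nu_R$ and $\nu$, the measure $\mu$ puts no mass at infinity. So the convergence also holds for the weak topology on finite measures on $\mathbb R^d$.

Finally, let $F$ be bounded and continuous. The function $F(\mu)\mathbf 1(|\mu|\ge\lambda)/(1-e^{-|\mu|})$ is bounded, and by (2.4) it is continuous $\nu$-almost everywhere. Its integrals against $\nu_R$ therefore converge to its integral against $\nu$, which is the assertion. ∎

*Proof of Theorem 1.1.* Set $A=V\alpha^2/\beta_c^2$. As $R\to\infty$, both $\zeta$ and $\rho$ run through all large real numbers.

For the tail, note that $\eta=2(V\zeta)^{-1/2}$. By Theorem 1.2 and (2.4),
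$$\mathbb P_{\beta_c}(|K|\ge\zeta)\sim\eta\,\mathbb N(|\mu|\ge1)=\frac{\eta}{\sqrt{2\pi}}=\sqrt{\frac2{\pi V\zeta}}=\frac\alpha{\beta_c}\sqrt{\frac2{\pi A\zeta}}.$$

For the moments, take $\phi\equiv2t^2$ with $t>0$. Then $v\equiv t$ and $g_\rho\equiv(2t^2+t)/\zeta$. Write $y=8t^2+4t$. Proposition 4.2 at $s=\rho$ gives, for every $y>0$,
$$F_R(y):=V\Lambda\,\mathbb E_\rho\big[1-e^{-y|K|/(V\Lambda^2)}\big]\longrightarrow4t=\sqrt{1+2y}-1.$$

By (2.1) and $\chi_\rho\sim\Lambda$, each derivative of $F_R$ is bounded on $[0,\infty)$, uniformly in large $R$. By Arzelà–Ascoli, all derivatives of $F_R$ therefore converge uniformly on $[0,1]$. Evaluating the $p$th derivative at $0$ gives
$$V\Lambda\,(V\Lambda^2)^{-p}\,\mathbb E_\rho|K|^p\to(2p-3)!!.$$
Since $\Lambda=1/\bar Q_\rho\sim(\alpha/\beta_c)\rho^\alpha$, this is the stated formula. ∎
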